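\documentclass{amsart}
\usepackage{amssymb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Oo}{\mathcal O}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}
\newtheorem{Conj}{Conjecture}
\newtheorem*{Cor}{Corollary}
\newtheorem*{RBP}{Hall--Higman--Zelmanov Theorem}

\begin{document}

\title{Restricted Burnside problem for normal subsets and arbitrary words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ we find a number $t$ such that a residually finite group generated by a normal subset is locally finite, provided that all products of at most $t$ elements of the subset have order dividing~$n$. This solves, for all group words at once, the bounded-product form of Shumyatsky's restricted Burnside problem for verbal subgroups. The proof depends on the classification of finite simple groups.
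\end{abstract}

\maketitle

\section*{Introduction}

In this paper $n\geq2$ is an integer. We write $\pi(n)$ for the set of its prime divisors, $\Omega(n)$ for their number counted with multiplicity, and $q(n)$ for the largest prime power dividing~$n$. A subset $X$ of a group is called {\em normal} if it is closed under conjugation and inversion, and $X^{[t]}$ is the set of products of at most $t$ elements of~$X$. A quantity is {\em $(d,n)$-bounded} if it is bounded above in terms of $d$ and $n$ alone. A group is {\em locally graded} if each of its nontrivial finitely generated subgroups has a proper subgroup of finite index. Residually finite groups are locally graded.

The restricted Burnside problem was solved in \cite{HH,Z1,Z2}.

\begin{RBP}
A finite $d$-generator group of exponent dividing $n$ has $(d,n)$-bounded order.
\end{RBP}

Equivalently, the locally finite groups of exponent dividing $n$ form a variety. P.~Shumyatsky proposed to extend this theorem to verbal subgroups; see \cite{Sh02,Sh12} and \cite[Problem~15.104]{Kour}. Let $w$ be a group word, and let $w(G)$ be the subgroup of $G$ generated by the values of~$w$. If these values have order dividing $n$ and $G$ is residually finite, is $w(G)$ locally finite? Do the groups with $w^n=1$ and $w(G)$ locally finite form a variety? He answered both questions affirmatively when $w$ is a multilinear commutator and $n$ is a prime power \cite{Sh00,Sh02}.

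For other words and exponents the problem has been studied under the hypothesis that every product of $s$ values of $w$ has order dividing~$n$. Here $s$ may depend on $w$ and $n$, but not on the group. A suitable $s$ was found for multilinear commutators by Shumyatsky, who showed that $s=896$ is enough \cite{Sh12}; for Engel words by Shumyatsky and J.~C.~Silva \cite{SS}; and for the words $[x^k,y_1,\dots,y_l]$ by J.~Caldeira and Shumyatsky \cite{CS}. Related varieties, again built from multilinear commutators, appear in \cite{AS}. As far as we know, the existence of $s$ for a general word was open. We show that it always exists and that it can be chosen independently of the word.

\begin{theorem}\label{words}
For every $n$ there is a number $s=s(n)$ such that the following statements hold for every group word~$w$.
\begin{itemize}
\item[$(1)$] If every product of $s$ values of $w$ in a locally graded group $G$ has order dividing $n$, then $w(G)$ is locally finite.
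\item[$(2)$] The groups $G$ in which $w(G)$ is locally finite and every product of $s$ values of $w$ has order dividing $n$ form a variety.
\end{itemize}
\end{theorem}

The product of $s$ copies of $w$ in disjoint sets of variables defines the same verbal subgroups as~$w$. Thus, given $n$, every word is equivalent to one for which both of Shumyatsky's questions have a positive answer. We make no claim about $s=1$ for a prescribed word.

The earlier proofs exploit the shape of the word. The values of a general word have little structure: in a nonabelian finite simple group they can form any $\Aut$-invariant subset containing~$1$ \cite{Lub}. We therefore use only the fact that the values and their inverses form a normal subset. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Put
$$t(n)=4q(n)+\lceil C(\log_2n)^4\rceil .$$
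Let $X$ be a normal subset of a finite group $G$ such that $g^n=1$ for all $g\in X^{[t(n)]}$. If $G$ is generated by $d$ elements of $X$, then $G$ is a $\pi(n)$-group of $(d,n)$-bounded order.
\end{theorem}

For $X=G$ this is the Hall--Higman--Zelmanov theorem. The point is that $t(n)$ does not depend on~$d$. If it did, the statement would follow quickly from that theorem and the work of N.~Nikolov and D.~Segal \cite{NS}, but it would say nothing about local finiteness. Two elementary examples explain the form of the hypothesis.

\begin{Prop}\label{ex}
$(1)$ The number $t(n)$ in Theorem~{\rm\ref{main}} cannot be replaced by~$1$.

$(2)$ Let $r$ be an odd prime, let $n$ be the least common multiple of $1,\dots,r-1$, and let $X$ be the set of transpositions of~$S_r$. Then $g^n=1$ for all $g\in X^{[r-2]}$, but $S_r$ is not a $\pi(n)$-group.
\end{Prop}

The second example is the one used by N.~Yang, D.~O.~Revin and E.~P.~Vdovin \cite{YRV}, and our starting point is their idea. The Baer--Suzuki theorem recognizes the elements of $\Oo_p(G)$ by looking at two conjugates. They showed that the elements of the $\pi$-radical $\Oo_\pi(G)$ can also be recognized from boundedly many conjugates, once the number of conjugates is allowed to grow with the least prime outside~$\pi$. We let the number of conjugates grow with the exponent, and obtain a theorem of the same type for local finiteness.

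\begin{theorem}\label{bs}
Let $x$ be an element of a locally graded group $G$. If any $4n+11$ conjugates of $x$ generate a subgroup of exponent dividing $n$, then $\la x^G\ra$ is locally finite.
\end{theorem}

Recall that a {\em positive law} is a nontrivial identity $u=v$ in which the words $u$ and $v$ involve no inverses.

\begin{Cor}
For every positive law there is a number $m$ with the following property. If any $m$ conjugates of an element $x$ of a residually finite group $G$ generate a subgroup satisfying the law, then every finitely generated subgroup of $\la x^G\ra$ is virtually nilpotent.
\end{Cor}

The proof of Theorem~\ref{main} has two parts. The first plays the role of the Hall--Higman reduction and makes no assumption on the number of generators. We call a direct product of nonabelian simple groups {\em semisimple}.

\begin{theorem}\label{series}
Let $r$ be the least prime not dividing $n$, and put
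$$m=\max\{2(r-2),\ 8\Omega(n)+11\}.$$
Let a finite group $G$ be generated by a normal subset $X$, any $m$ elements of which generate a subgroup of exponent dividing~$n$. Then $G$ is a $\pi(n)$-group, and it has a series of normal subgroups of length at most $(2\Omega(n)+1)^2+\Omega(n)$ whose factors are nilpotent or semisimple.
\end{theorem}

The theorem of \cite{YRV} controls the primes here, and hence the simple factors. For the length we adapt known arguments. P.~Flavell \cite{Fl} and Flavell, S.~Guest and R.~Guralnick \cite{FGG} studied the Fitting height of subgroups generated by a few conjugates. The growth of element orders along an orbit of simple factors is used in \cite{HH,Wil,KS}.

The second part concerns $p$-groups. Zelmanov's theorem on Lie algebras requires {\em all} commutators in the generators to be ad-nilpotent. Our hypothesis controls only the left-normed ones, and a general commutator is a sum of unboundedly many of these. We close this gap by observing that the identity $a^q=0$ needs to be checked only on sums of at most $q$ spanning elements (Lemmas~\ref{polar} and~\ref{pgroup}). The accompanying linearization goes back to G.~Higman \cite{Hig}. The two parts are joined by an induction along the series, as in \cite{HH,Sh12}.

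The closest work on $p$-groups known to us is the recent preprint of D.~Peng and J.~Yang \cite{PY}. They consider pro-$p$ groups generated by a conjugacy class in which a few elements always generate a subgroup of bounded order, and they also span the Lie algebra by commutators with the generators. Their groups satisfy an additional norm identity, and their proof passes through simple modular Lie algebras. We do not use their results.

By Proposition~\ref{ex}, the assertion about primes in Theorem~\ref{main} requires $t(n)$ to be unbounded. We do not know whether this is so for the assertion about the order, nor whether the exponent of $G$ can be bounded independently of~$d$. The following two statements are not proved here.

\begin{Conj}
There is an absolute constant $t$ such that a residually finite group generated by a normal subset $X$ is locally finite whenever the elements of $X^{[t]}$ have bounded order.
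\end{Conj}

\begin{Conj}
In Theorem~{\rm\ref{main}}, after enlarging $t(n)$ if necessary, the exponent of $G$ is $n$-bounded.
\end{Conj}

\section{Preliminaries}

\subsection{Conjugates, commutators and general lemmas}

We write $[a,b]=a^{-1}b^{-1}ab$, and longer commutators are left-normed. The hypotheses on $X$ in Theorems~\ref{main} and~\ref{series} are inherited by the image of $X$ in a quotient of $G$, and by the normal subset $X\cap H$ of a subgroup~$H$.

\begin{lemma}\label{yrv} {\em\cite{YRV}}
Let $\pi$ be a set of primes which omits some prime, and let $r$ be the least prime outside~$\pi$. If any $\max\{11,2(r-2)\}$ conjugates of an element $x$ of a finite group $G$ generate a $\pi$-subgroup, then $x\in\Oo_\pi(G)$.
\end{lemma}

\begin{lemma}\label{width}
There is an absolute constant $C_0$ such that $H'\subseteq X^{[C_0m^4]}$ whenever a finite group $H$ is generated by $m$ elements of a normal subset~$X$.
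\end{lemma}

\begin{proof}
Let $y_1,\dots,y_k$, where $k=2m$, be the generators and their inverses. By \cite[Theorem~1.2]{NS}, every element of $H'$ is a product of $O(k^3)$ elements of the form $[h_1,y_1]\cdots[h_k,y_k]$ with $h_i\in H$. Each $[h,y]=(y^{-1})^hy$ lies in $X^{[2]}$.
\end{proof}

\begin{lemma}\label{comm}
Let $G$ be generated by a normal subset $X$, and let $N\trianglelefteq G$. Then
$$Y=\{[u,x]^{\pm1}\mid u\in N,\ x\in X\}$$
is a normal subset of $G$, it is contained in $X^{[2]}$, and it generates $[N,G]$.
\end{lemma}

\begin{proof}
The first two assertions are clear. So $\la Y\ra$ is a normal subgroup of $G$ contained in $[N,G]$. Modulo this subgroup, $N$ is centralized by $X$ and therefore by~$G$.
\end{proof}

The next fact is a standard consequence of the classification of finite simple groups, their order formulas and Zsigmondy's theorem.

\begin{lemma}\label{simple}
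If $\pi$ is a finite set of primes, then there are only finitely many finite simple $\pi$-groups.
\end{lemma}

\begin{lemma}\label{graded}
A finitely generated locally graded group whose finite quotients have bounded order is finite.
\end{lemma}

\begin{proof}
Such a group has a smallest normal subgroup $R$ of finite index. The subgroup $R$ is finitely generated and has no proper subgroup of finite index. Hence $R=1$.
\end{proof}

\subsection{Fitting height of soluble groups}

For a finite soluble group $G$, we denote its Fitting subgroup by $F(G)$, its Fitting height by $h(G)$, and its $p$-length by $\ell_p(G)$.

\begin{lemma}\label{height}
If a finite soluble group $G$ has exponent dividing $n$, then $h(G)\leq2\Omega(n)$.
\end{lemma}

\begin{proof}
If the Sylow $p$-subgroups of $G$ have exponent $p^e$, then $\ell_p(G)\leq2e$. This is proved in \cite[Theorem~A]{HH} for odd $p$ and in \cite{Br} for $p=2$. So it suffices to show that $h(G)\leq\sum_p\ell_p(G)$.

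We use induction on $|G|$. If $G$ has two minimal normal subgroups, then one of the two quotients by them has Fitting height $h(G)$, and we are done. Otherwise $F(G)=\Oo_p(G)$ and $\Oo_{p'}(G)=1$ for some prime~$p$. Then factoring out $F(G)$ decreases both $h$ and $\ell_p$ by one.
\end{proof}

\begin{lemma}\label{tower}
Let a finite soluble group $G$ be generated by a normal subset $Y$, and let $h=h(G)\geq1$. Then some $2h$ elements of $Y$ generate a subgroup of Fitting height~$h$.
\end{lemma}

\begin{proof}
The case $h=1$ is clear, so let $h\geq2$. By induction there is a subgroup $A$, generated by $2h-2$ elements of $Y$, whose image in $G/F(G)$ has Fitting height $h-1$. For a finite group $B$ put $B_0=B$, and let $B_{i+1}$ be the nilpotent residual of $B_i$. Then $A_{h-2}\nleq F(G)$. So, for some prime $p$, there is a $p$-element $z\in A_{h-2}\setminus F(G)$.

We claim that $z$ acts nontrivially on a chief factor of $G$ of order prime to~$p$. Since $z\notin F(G)$, it acts nontrivially on some chief factor $W$. Suppose that $W$ is a $p$-group, and put $\overline G=G/C_G(W)$. Then $\Oo_p(\overline G)=1$, so $F(\overline G)$ is a $p'$-group containing its own centralizer. Thus $z$ acts nontrivially on $F(\overline G)$. By coprime action it acts nontrivially on a chief factor of $\overline G$ inside $F(\overline G)$. The claim follows.

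Let $V=N/M$ be a chief factor provided by the claim. It is not central, so $V=[V,G]$. By Lemma~\ref{comm}, there are $u\in N$ and $y\in Y$ such that $z$ does not centralize the image of $v=[u,y]$ in~$V$. The subgroup $H=\la A,y,y^u\ra$ contains $v$ and is generated by $2h$ elements of~$Y$.

Assume that $h(H)\leq h-1$. Then $H_{h-2}$ is a nilpotent normal subgroup of $H$ containing $z$, and so $z\in\Oo_p(H)$. Hence $[v,z]$ is a $p$-element of $N$, and its image in the $p'$-group $V$ is trivial. This contradicts the choice of~$v$.
\end{proof}

\subsection{The action on simple factors}

Let $G$ be a finite group with soluble radical $R$. The socle $S/R$ of $G/R$ is a direct product of nonabelian simple groups $T_1,\dots,T_k$. Let $K(G)$ be the kernel of the action of $G$ on $\{T_1,\dots,T_k\}$; if $G$ is soluble, then $K(G)=G$. The group $K(G)/R$ embeds in $\prod\Aut(T_i)$, so $K(G)/S$ is soluble by the Schreier conjecture. Thus the series $1\leq R\leq S\leq K(G)$ has two soluble factors and one semisimple factor.

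\begin{lemma}\label{orbit}
Let $e\geq1$ and $m\geq5$, and let a finite group $G$ be generated by a normal subset~$X$. Suppose that no subgroup generated by $m$ elements of $X$ contains an element of order $2^{e+1}$. Then no subgroup of $G/K(G)$ generated by the images of $m-4$ elements of $X$ contains an element of order~$2^e$.
\end{lemma}

\begin{proof}
We may assume that $R=1$. Suppose that a subgroup $A$ generated by $m-4$ elements of $X$ contains an element whose image in $G/K(G)$ has order~$2^e$. We can choose this element $g$ to be a $2$-element, and then $g^{2^e}=1$ by the hypothesis. The permutation induced by $g$ has a cycle of length $2^e$. Let $T$ be a simple factor in this cycle.

Since $T$ is not normal in $G$, some $x\in X$ does not normalize it. Then $T^x$ commutes with $T$, and for $a,b\in T$ we have
$$[a^{-1},b]=[[a,x],b]\in\la x,x^a,x^b,x^{ab}\ra$$
(compare the calculation in \cite[Section~2]{NS}). The group $T$ is perfect and has even order. By the focal subgroup theorem, its Sylow $2$-subgroup is generated by commutators of elements of~$T$. So we can choose $a$ and $b$ such that some power $v$ of $[a^{-1},b]$ is an involution. Now
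$$(vg)^{2^e}=v\,v^{g^{-1}}\cdots v^{g^{-(2^e-1)}}$$
is a product of involutions from distinct simple factors, and so is an involution. Therefore $vg$ has order $2^{e+1}$. But $vg$ lies in $\la A,x,x^a,x^b,x^{ab}\ra$, a contradiction.
\end{proof}

\subsection{Left-normed commutators in $p$-groups}

In this subsection $q$ is a power of a prime~$p$.

\begin{lemma}\label{zel} {\em\cite{Z1,Z2}, \cite[Theorem~1.1]{Z3}}
Let $L$ be a Lie algebra over $\mathbb F_p$ generated by $a_1,\dots,a_d$. Suppose that $(\ad c)^q=0$ for every commutator $c$ in the generators, with any length $\geq1$ and any bracketing, and that
$$\sum_{\sigma\in\Sym_q}\ad b_{\sigma(1)}\cdots\ad b_{\sigma(q)}=0\quad\text{for all }b_1,\dots,b_q\in L.$$
Then $L$ is nilpotent of $(d,q)$-bounded class.
\end{lemma}

The uniform bound is obtained by applying Zelmanov's theorem to the largest $d$-generator algebra with these properties.

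\begin{lemma}\label{polar}
Let $b_1,\dots,b_s$ be elements of an associative ring. If $\bigl(\sum_{j\in J}b_j\bigr)^q=0$ for every subset $J\subseteq\{1,\dots,s\}$ of size at most $q$, then $(b_1+\dots+b_s)^q=0$.
\end{lemma}

\begin{proof}
Let $c_B$ be the sum of all products $b_{j_1}\cdots b_{j_q}$ with $\{j_1,\dots,j_q\}=B$. For every $J$ we have
$$\Bigl(\sum_{j\in J}b_j\Bigr)^q=\sum_{B\subseteq J}c_B.$$
Induction on $|B|$ gives $c_B=0$ for $|B|\leq q$. For $|B|>q$ the sum defining $c_B$ is empty. Now take $J=\{1,\dots,s\}$.
\end{proof}

\begin{lemma}\label{pgroup}
Let $P=\la y_1,\dots,y_d\ra$ be a finite $p$-group, and let $Z$ be the set of all commutators $[y_{i_1},\dots,y_{i_k}]$ with $k\geq1$. If every product of at most $q$ elements of $Z$ has order dividing $q$, then $|P|$ is $(d,q)$-bounded.
\end{lemma}

\begin{proof}
Let $I$ be the augmentation ideal of $\mathbb F_pP$, and put $A=\bigoplus_{k\geq0}I^k/I^{k+1}$. Since $I$ is nilpotent, $\dim A=|P|$. As a unital associative algebra, $A$ is generated by the elements $a_i=(y_i-1)+I^2$. Let $L=\bigoplus_{k\geq1}L_k$ be the Lie subalgebra of $A$ that they generate.

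If $g-1\in I^k$ and $h-1\in I^l$, then
$$[g,h]-1\equiv(g-1)(h-1)-(h-1)(g-1)\pmod{I^{k+l+1}}.$$
So for $z=[y_{i_1},\dots,y_{i_k}]$ we have $z-1\in I^k$, and the class $\bar z$ of $z-1$ in $I^k/I^{k+1}$ is $[a_{i_1},\dots,a_{i_k}]$. We call $k$ the weight of~$z$. These classes span~$L_k$. Also $(g-1)^q=g^q-1$ for all $g\in P$.

First we show that
\begin{equation}\label{nil}
a^q=0\quad\text{for all }a\in L_k,\ k\geq1.
\end{equation}
Write $a=\bar z_1+\dots+\bar z_s$, where the $z_j\in Z$ have weight $k$ and repetitions are allowed. For $J\subseteq\{1,\dots,s\}$ let $z_J$ be the product of the $z_j$ with $j\in J$, taken in increasing order of the indices. Then $z_J-1\in I^k$, and its class modulo $I^{k+1}$ is $\sum_{j\in J}\bar z_j$. If $|J|\leq q$, then $(z_J-1)^q=0$, and so $\bigl(\sum_{j\in J}\bar z_j\bigr)^q=0$. Lemma~\ref{polar} gives~\eqref{nil}.

Next we show that
\begin{equation}\label{lin}
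\sum_{\sigma\in\Sym_q}b_{\sigma(1)}\cdots b_{\sigma(q)}=0\quad\text{for all }b_1,\dots,b_q\in L.
\end{equation}
By linearity we may assume that $b_j=\bar z_j$, where $z_j\in Z$ has weight $k_j$. Put $k=k_1+\dots+k_q$. For $B\subseteq\{1,\dots,q\}$ let $u_B$ be the product of the $z_j-1$ with $j\in B$, in increasing order. Then $z_J-1=\sum_{\varnothing\ne B\subseteq J}u_B$. By inclusion and exclusion,
$$0=\sum_{J\subseteq\{1,\dots,q\}}(-1)^{q-|J|}(z_J-1)^q=\sum u_{B_1}\cdots u_{B_q},$$
where the last sum runs over all sequences of nonempty sets $B_1,\dots,B_q$ with union $\{1,\dots,q\}$. If some $B_i$ has more than one element, then every index occurs in the corresponding term and some index occurs twice, so the term lies in $I^{k+1}$. The remaining terms correspond to the permutations of $\{1,\dots,q\}$. Reduction modulo $I^{k+1}$ gives~\eqref{lin}.

In every associative algebra of characteristic $p$ we have $(\ad b)^q=\ad(b^q)$. Substitute $b=\lambda_1b_1+\dots+\lambda_qb_q$ with commuting indeterminates $\lambda_j$, and compare the coefficients of $\lambda_1\cdots\lambda_q$. This shows that \eqref{lin} implies the identity in Lemma~\ref{zel}. Every commutator $c$ in the $a_i$ is homogeneous, so $(\ad c)^q=0$ by~\eqref{nil}. Hence $L$ is nilpotent of $(d,q)$-bounded class, and $\dim L$ is $(d,q)$-bounded.

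Finally, $A$ is a quotient of the universal enveloping algebra of~$L$. So it is spanned by the ordered monomials in a homogeneous basis of $L$, and by \eqref{nil} exponents less than $q$ suffice. Therefore $|P|=\dim A\leq q^{\dim L}$.
\end{proof}

\section{Proof of Proposition~\ref{ex}}

For (1), take $n=2$ and let $X$ be the set of reflections in a dihedral group. The group is generated by two elements of $X$, and its order can be arbitrarily large.

For (2), consider the graph on $\{1,\dots,r\}$ whose edges are given by at most $r-2$ transpositions. Its connected components have at most $r-1$ vertices, and each cycle of the product of the transpositions lies in one component. So the order of the product divides~$n$. On the other hand, $r$ divides $|S_r|$ and does not divide~$n$. \qed

\section{Proof of Theorem~\ref{series}}

Write $\Omega=\Omega(n)$, and let $2^e$ be the largest power of $2$ dividing $n$, so that $0\leq e\leq\Omega$. We proceed in three steps.

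\medskip
\begin{itemize}
\item[$(i)$] {\em $G$ is a $\pi(n)$-group.}
\end{itemize}
\medskip

Since $m\geq\max\{11,2(r-2)\}$, Lemma~\ref{yrv} gives $X\subseteq\Oo_{\pi(n)}(G)$.

\medskip
\begin{itemize}
\item[$(ii)$] {\em $G$ has a series of normal subgroups with at most $2e+1$ soluble factors and at most $e$ semisimple factors, and no other factors.}
\end{itemize}
\medskip

Put $G_0=G$ and $G_{i+1}=G_i/K(G_i)$. By Lemma~\ref{orbit} and induction on $i\leq e$, a subgroup of $G_i$ generated by the images of $m-4i$ elements of $X$ has no element of order $2^{e+1-i}$. Since $m-4e\geq11$, the images of any $11$ elements of $X$ generate a subgroup of odd order in~$G_e$. Applying Lemma~\ref{yrv} to the set of odd primes, we see that $G_e$ has odd order. By the Feit--Thompson theorem it is soluble. Each of $K(G_0),\dots,K(G_{e-1})$ contributes two soluble factors and one semisimple factor, and $(ii)$ follows.

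\medskip
\begin{itemize}
\item[$(iii)$] {\em If $N$ is a soluble normal subgroup of a quotient of $G$, then $h(N)\leq2\Omega+1$.}
\end{itemize}
\medskip

The hypothesis passes to quotients, so we may assume that $N\trianglelefteq G$. By Lemma~\ref{comm}, the soluble group $D=[N,G]$ is generated by a normal subset $Y\subseteq X^{[2]}$. Any $4\Omega+2$ elements of $Y$ lie in a subgroup generated by $8\Omega+4\leq m$ elements of~$X$. So they generate a soluble group of exponent dividing $n$, which has Fitting height at most $2\Omega$ by Lemma~\ref{height}.

If $h(D)>2\Omega$, then $D$ has a quotient of Fitting height exactly $2\Omega+1$. Lemma~\ref{tower}, applied to this quotient, contradicts the previous paragraph. Thus $h(D)\leq2\Omega$. Since $N/D$ is abelian, we obtain~$(iii)$.

\medskip

Refine each soluble factor in $(ii)$ by its Fitting series. The new terms are normal in $G$, and by $(iii)$ the resulting series has length at most $(2\Omega+1)^2+\Omega$. \qed

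\section{Proof of Theorem~\ref{main}}

We first bound the order of a group that has a series as in Theorem~\ref{series}.

\begin{lemma}\label{descent}
Let a finite $\pi(n)$-group $G$ be generated by $d$ elements of a normal subset $X$, and suppose that $g^n=1$ for all $g\in X^{[4q(n)]}$. If $G$ has a series of normal subgroups of length $\ell$ with nilpotent or semisimple factors, then $|G|$ is $(d,n,\ell)$-bounded.
\end{lemma}

\begin{proof}
In this proof ``bounded'' means $(d,n,\ell)$-bounded. Split each nilpotent factor into its Sylow subgroups. This gives a series of normal subgroups of bounded length in which each factor is semisimple or is a $p$-group with $p\in\pi(n)$. We bound the indices of its terms from the top down. After factoring out the next term, it is enough to prove the following: if $N\trianglelefteq G$ has bounded index and is semisimple or a $p$-group, then $|G|$ is bounded. Recall that a subgroup of bounded index in $G$ has boundedly many generators, by Schreier's formula.

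\medskip

Case (a): $N$ is semisimple. By Lemma~\ref{simple}, the simple factors of $N$ belong to a finite list depending only on~$n$. There are boundedly many homomorphisms from $N$ to the groups on this list, and the projections onto distinct factors have distinct kernels. So the number of factors is bounded, and hence so is~$|G|$.

\medskip

Case (b): $N$ is a $p$-group. Put $P=[N,G]$. The centre of $G/P$ contains $N/P$, so it has bounded index. By Schur's theorem, $(G/P)'$ has bounded order. Also $|G:G'|\leq n^d$. Therefore $|G:P|$ is bounded, and $P$ has boundedly many generators.

By Lemma~\ref{comm}, $P$ is generated by a subset $Y$ of $X^{[2]}$. By the Burnside basis theorem, it is generated by boundedly many elements $y_1,\dots,y_{d'}$ of~$Y$. A left-normed commutator of weight at least $2$ in the $y_i$ has the form
$$[g,y_i]=(y_i^{-1})^gy_i,$$
so it lies in $X^{[4]}$, whatever its weight. The $y_i$ themselves also lie in~$X^{[4]}$.

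Let $q$ be the largest power of $p$ dividing~$n$. A product of at most $q$ of these commutators lies in $P\cap X^{[4q(n)]}$. Its order is a power of $p$ dividing $n$, so it divides~$q$. By Lemma~\ref{pgroup}, $|P|$ is bounded, and hence so is~$|G|$.
\end{proof}

We now prove Theorem~\ref{main}. Let $r$ be the least prime not dividing $n$, and put
$$m=\max\{2(r-2),\ 16\Omega(n)+11\}.$$
This is the number attached to $n^2$ in Theorem~\ref{series}. We have $\Omega(n)\leq\log_2n$. The product of the primes less than $r$ divides $n$, so $r=O(\log_2n)$ by Chebyshev's estimate. Hence there is an absolute constant $C$ such that $C_0m^4\leq C(\log_2n)^4$ for all $n\geq2$, where $C_0$ is the constant of Lemma~\ref{width}. We define $t(n)$ using this~$C$.

Let $H$ be generated by $m$ elements of~$X$. By Lemma~\ref{width}, $H'\subseteq X^{[t(n)]}$, so the exponent of $H'$ divides~$n$. The abelian group $H/H'$ is generated by elements of order dividing~$n$. Thus the exponent of $H$ divides~$n^2$.

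By Theorem~\ref{series}, applied to $n^2$, the group $G$ is a $\pi(n)$-group and has a series of normal subgroups of $n$-bounded length with nilpotent or semisimple factors. Since $t(n)\geq4q(n)$, Lemma~\ref{descent} completes the proof. \qed

\section{Proofs of Theorems~\ref{words} and~\ref{bs} and of the Corollary}

\begin{proof}[Proof of Theorem~{\rm\ref{words}}]
Put $s=(n-1)t(n)$. Let $G$ be a group in which every product of $s$ values of $w$ has order dividing~$n$. Since $1$ is a value of $w$, the same holds for shorter products. In particular, the inverse of a value is a product of $n-1$ values. Let $X$ be the normal subset consisting of the values of $w$ and their inverses. Then $g^n=1$ for all $g\in X^{[t(n)]}$. Theorem~\ref{main} gives the following statement.

\medskip
\begin{itemize}
\item[$(*)$] {\em If $H\leq G$ is generated by $d$ values of $w$, then all finite quotients of $H$ have $(d,n)$-bounded order.}
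\end{itemize}
\medskip

Every finite subset of $w(G)$ lies in such a subgroup~$H$. If $G$ is locally graded, then $H$ is finite by Lemma~\ref{graded}. This proves~(1).

The class in (2) is closed under subgroups and quotients. By Birkhoff's theorem, it remains to consider a Cartesian product $G$ of groups $G_i$ from the class. The condition on products of values holds in $G$, because it is a law. Let $H\leq G$ be generated by $d$ values of~$w$. The projection of $H$ to $G_i$ lies in $w(G_i)$ and so is finite. By $(*)$, its order is bounded independently of~$i$. A finitely generated group has only finitely many normal subgroups of any given finite index, so the projections have only finitely many distinct kernels. These kernels intersect trivially. Hence $H$ is finite, and $w(G)$ is locally finite.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{bs}}]
Let $X$ consist of the conjugates of $x$ and $x^{-1}$, and let $H$ be generated by $d$ elements of~$X$. The least prime $r$ not dividing $n$ is at most $n+1$, and $2\Omega(n)\leq n$. Therefore
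$$4n+11\geq\max\{2(r-2),\ 8\Omega(n)+11,\ 4q(n)\}.$$
So Theorem~\ref{series} and Lemma~\ref{descent} apply to every finite quotient of $H$ and show that its order is $(d,n)$-bounded. By Lemma~\ref{graded}, $H$ is finite.
\end{proof}

\begin{proof}[Proof of the Corollary]
By \cite{BMM}, there are numbers $c$ and $n\geq2$, depending only on the law, with the following property: in every residually finite group satisfying the law, the $n$th powers generate a nilpotent subgroup of class at most~$c$. Put $m=(c+1)t(n)$.

Let $H$ be generated by finitely many conjugates of $x$, and let $X$ be the set of those conjugates of $x^{\pm1}$ that lie in~$H$. Let $N$ be the normal subgroup of $H$ generated by
$$Y=\{g^n\mid g\in X^{[t(n)]}\}.$$
Any $c+1$ elements of $Y$ are $n$th powers in a subgroup generated by $m$ conjugates of $x$, so their left-normed commutator is trivial. Thus $N$ is nilpotent of class at most~$c$.

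By Theorem~\ref{main}, the finite quotients of $H/N$ have order at most some number~$f$. Let $H_0$ be the intersection of all subgroups of index at most $f$ in~$H$. It has finite index. If $M\trianglelefteq H$ has finite index, then $H_0\leq NM$, and so $\gamma_{c+1}(H_0)\leq M$. Since $H$ is residually finite, $H_0$ is nilpotent. Every finitely generated subgroup of $\la x^G\ra$ lies in such a subgroup~$H$.
\end{proof}

\end{document}
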